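\documentclass[10pt,a4paper]{article}
\usepackage[top=70pt,bottom=90pt,left=64pt,right=64pt]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sp}{\mathcal{S}_p}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}

\title{Computing Schwarz Genus with Sylow Subgroups}
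\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:} For every finite group $G$, we determine the least dimension of a $G$-CW complex with prime power (or nilpotent) isotropy that has a homotopy fixed point. The answer is read off from the homology of $p$-subgroup complexes. It follows that a finite covering whose components have coprime degrees can have arbitrarily large Schwarz genus, although the usual cohomological lower bounds all vanish.
\medskip

\tableofcontents

\section{Introduction}

The genus $g(E)$ of a fibration $E\to B$, introduced by Schwarz \cite{Sch}, is the least number of open sets which cover $B$ and carry sections. Let $G$ be a finite group and $T$ a finite $G$-set. The genus of the covering $EG\times_GT\to BG$ depends only on which subgroups fix a point of $T$, and finding it is a problem about homotopy fixed points:

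\begin{question}\label{question}
Let $\FF$ be a family of subgroups of $G$. Let $\cat_\FF(G)$ be the least dimension of a $G$-CW complex $Y$ with isotropy in $\FF$ which has a homotopy fixed point, that is, a $G$-map $EG\to Y$. What is $\cat_\FF(G)$?

When this number is finite, is it bounded by a constant independent of $G$?
\end{question}

If $\FF$ consists of the subgroups fixing a point of $T$, the genus is $1+\cat_\FF(G)$. This is also the $\FF$-category of $BG$ in the sense of \cite{CLM}.

Let $\PP$ be the family of subgroups of prime power order, including the trivial one. It is well known that $\cat_\FF(G)=\infty$ unless $\PP\subset\FF$. The condition $\PP\subset\FF$ says that the degrees of the components of the covering have greatest common divisor $1$. By the transfer, the covering is then injective on cohomology with any local coefficients. So Schwarz's cup length bound and the Bredon cohomology bound of \cite{CLM} give no information in any of the finite cases.
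\medskip

Let $\Sp(W)$ be the order complex of the nontrivial $p$-subgroups of a finite group $W$. Define
$$d_p(G):=\max\{i:\widetilde H_{i-1}(\Sp(N_GP/P);\F_p)\neq0\text{ for some $p$-subgroup }P\subset G\},\qquad d(G):=\max_pd_p(G).$$
The empty complex has $\widetilde H_{-1}\neq0$, so a Sylow subgroup shows that $d_p(G)\geq0$.

\begin{theorem}\label{main}
(\textbf{Main Theorem}) Assume that $\PP\subset\FF$ and $G\notin\FF$. If all members of $\FF$ are nilpotent, then
$$\cat_\FF(G)=\max\{2,d(G)\}.$$
Without the nilpotence assumption, we have for every prime $p$
$$\max\Big\{2,\ d_p(G)-\max_{K\in\FF}d_p(K)\Big\}\leq\cat_\FF(G)\leq\max\{2,d(G)\}.$$
\end{theorem}

For linear groups we also have a result which applies to all families:

\begin{theorem}\label{linear}
Let $n\geq3$.

\textbf{(i)} Let $G=SL_n(\F_q)$. A $G$-CW complex of dimension at most $n-2$ which has a homotopy fixed point has a fixed point.

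\textbf{(ii)} Let $G=GL_n(\F_2)$. Then $\cat_\FF(G)=n-1$ whenever $\PP\subset\FF$ and $G\notin\FF$.
\end{theorem}

So the second part of Question \ref{question} has a negative answer. The first part is answered for every finite group when the members of $\FF$ are nilpotent. For a general pair $(G,\FF)$ we obtain bounds and not a formula.
\medskip

We have not seen Question \ref{question} posed in print in this form. Its version for contractible $Y$ is studied by Leary and Nucinkis, and this is the closest earlier work:

\begin{theorem}\label{learynucinkis}
\cite{LN} Every finite group acts on a finite dimensional contractible complex with isotropy in $\PP$. For $G=SL_n(\F_q)$, such a complex has dimension at least $n-1$.
\end{theorem}

Fixed point theorems for groups of Lie type on acyclic complexes of small dimension go back to Segev \cite{Seg}. These results apply Smith theory to the acyclic complex. A contractible complex has a homotopy fixed point, but a complex with a homotopy fixed point need not be acyclic, so their arguments do not give lower bounds in Question \ref{question}.

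In the other direction, \"Ozaydin showed that Sylow subgroups control the first obstruction to an equivariant map:

\begin{theorem}\label{ozaydin}
\cite{Oz} Let $X$ be a free $G$-CW complex of dimension $n+1$, and let $Y$ be an $(n-1)$-connected $G$-CW complex, where $n\geq2$. If there is an equivariant map $X\to Y$ for each Sylow subgroup, then there is a $G$-map $X\to Y$.
\end{theorem}

For the representation spheres of the topological Tverberg problem, the restriction on $\dim X$ can be removed \cite{AKS}. Theorem \ref{main} shows that it cannot be removed in general, and Theorem \ref{existence} gives the exact connectivity of fixed point sets that replaces it.
\medskip

We work one prime at a time. At $p$, the Sullivan conjecture turns a homotopy fixed point into a coherent choice of points in the completed fixed point sets of all $p$-subgroups. This splits the constant coefficient system off the chains of $Y$, which bounds $\dim Y$ from below. Conversely, when $\dim Y$ may be as large as this bound, we construct a homotopy fixed point in each localization of a suitable $Y$ and glue them over the rationalization. Higher limits over the $p$-orbit category are used in this way by Jackowski, McClure and Oliver \cite{JMO} for maps between classifying spaces, and together with the Sullivan conjecture by Grodal and Smith \cite{GS} for actions on spheres.

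For example, let $G=GL_n(\F_2)\times C_2$ with $n\geq3$, and let $T=(\F_2^n\setminus0)\sqcup C_2$. The covering has two components, of degrees $2^n-1$ and $2$. Every Sylow subgroup fixes a sheet, and yet the genus is exactly $n$.

\paragraph{Structure of the paper:}
In section 2, we reduce Question \ref{question} to joins and identify $d_p(G)$ with a cohomological dimension. In section 3, we prove the splitting and derive two lower bounds from it. Section 4 contains the localization argument, the proof of Theorem \ref{main}, and a Sylow inequality for the genus of an arbitrary fibration. Sections 5 and 6 treat solvable and linear groups. In section 7, we move the examples from $BG$ to finite aspherical complexes.

\paragraph{List of computations:}
Solvable groups: Theorem \ref{solvable}. Powers of $\Sigma_3$: Corollary \ref{sigma3}. Linear groups: Proposition \ref{dlinear} and Corollary \ref{twocomponents}.

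\paragraph{Notations:}
A family is a nonempty set of subgroups closed under conjugation and passage to subgroups. We write $\FF_p$ for the family of $p$-subgroups and $\OO_p$ for the category of orbits $G/P$ with $P\in\FF_p$. The universal $G$-CW complex $E\FF_p$ has contractible $H$-fixed set for $H\in\FF_p$ and empty $H$-fixed set otherwise.

We write $Y^{hG}=\Map(EG,Y)^G$. The largest normal $p$-subgroup of $W$ is $O_p(W)$, and $\rk_p(W)$ is the largest rank of an elementary abelian $p$-subgroup. Highly connected spaces are understood to be nonempty.

\section{Joins and cohomological dimension}

\subsection{Reduction to joins}

Let $T$ be a finite $G$-set such that $\FF$ is the family of subgroups fixing a point of $T$. Every family arises in this way. The join $T^{*(n+1)}$ is a finite $G$-CW complex of dimension $n$ with isotropy in $\FF$. For $H\in\FF$, its fixed point set $(T^H)^{*(n+1)}$ is $(n-1)$-connected.

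\begin{lemma}\label{joins}
The following are equivalent:

\textbf{(a)} $\cat_\FF(G)\leq n$.

\textbf{(b)} $T^{*(n+1)}$ has a homotopy fixed point.

\textbf{(c)} The covering $EG\times_GT\to BG$ has genus at most $n+1$.
\end{lemma}

\paragraph{Proof:} Clearly (b) implies (a). By the connectivity of the fixed point sets, any $n$-dimensional $G$-CW complex with isotropy in $\FF$ has a $G$-map to $T^{*(n+1)}$, constructed cell by cell. So (a) implies (b). By \cite{Sch}, a fibration over a paracompact base has genus at most $n+1$ if and only if its $(n+1)$-fold fiberwise join has a section. This identifies (b) with (c). $\Box$

\begin{lemma}\label{tree}
If $G\notin\FF$, then $\cat_\FF(G)\geq2$.
\end{lemma}

\paragraph{Proof:} Let $f:EG\to Y$ be a $G$-map with $\dim Y\leq1$. Replace $Y$ by the component containing the image, which is $G$-invariant. Lift $f$ to a map $\tilde f$ into the universal cover $\widetilde Y$, a tree. The action of each $g\in G$ on $Y$ has a unique lift $\tilde g$ with $\tilde g\tilde f=\tilde fg$. By uniqueness, these lifts form an action of $G$. A finite group acting on a tree fixes a point, so $Y^G\neq\emptyset$. Thus the isotropy of $Y$ is not contained in $\FF$. $\Box$

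\subsection{The dimension of the $p$-orbit category}

A coefficient system will mean a contravariant functor on $\OO_p$. The next theorem is known: it follows from the filtration by atomic functors in \cite{JMO}, Grodal's formula for their higher limits \cite{Gro}, and Webb's theorem on $\Sp(W)$ \cite{Web}. We include a direct proof of the form that we need.

\begin{theorem}\label{dimension}
For every coefficient system $M$ of $\Z_{(p)}$-modules, the Bredon cohomology $H^i_G(E\FF_p;M)$ vanishes for $i>d_p(G)$. For $i=d_p(G)$, it is nonzero for some coefficient system of $\F_p$-vector spaces.
\end{theorem}

\paragraph{Proof:} Write $E=E\FF_p$. Filter $M$ by the subsystems supported on subgroups of order at most $p^j$. The quotients are sums of systems supported on a single conjugacy class. So we may assume that $M$ is supported on the conjugates of one subgroup $P$. Put $W=N_GP/P$ and $N=M(G/P)$. Only cells of type $G/P$ contribute to the Bredon cochains, and we get
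$$H^i_G(E;M)=H^i(\Hom_W(C,N)),\qquad C:=C_*(E^P,E^{>P};\Z_{(p)}).$$
Here $E^{>P}$ consists of the points whose isotropy group strictly contains $P$, and $C$ is a complex of free $\Z_{(p)}W$-modules.

A proper subgroup of a $p$-group is properly contained in its normalizer. Therefore $E^{>P}$ is the singular set of the action of $W$ on $E^P$. Put $A=\Sp(W)$. By Lemma \ref{singular}, and since $E^P$ is contractible, $C$ is isomorphic in the derived category of $\Z_{(p)}W$ to the reduced chain complex $\widetilde C_*(A)$ shifted up by one degree.
\medskip

Let $S$ be a Sylow $p$-subgroup of $W$. We claim that $C$ is chain homotopy equivalent over $S$ to a bounded complex of finitely generated free modules. If $S$ is trivial, then $A$ is empty and $C\simeq\Z_{(p)}$.

Otherwise, let $1\neq Q\subset S$. The inequalities $R\subset RQ\supset Q$, for $R$ a nontrivial $p$-subgroup normalized by $Q$, show that $A^Q$ is contractible. By Lemma \ref{singular}, the singular set $A^s$ of the action of $S$ is homotopy equivalent to $\Sp(S)$, which is a cone. Thus $\widetilde C_*(A)$ is quasi-isomorphic over $S$ to the finite free complex $C_*(A,A^s)$. Bounded below free complexes which are isomorphic in the derived category are homotopy equivalent, so the claim follows.
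\medskip

The ring $\Z_{(p)}S$ is local. Hence $C$ is homotopy equivalent over $S$ to a finite free complex $D$ whose differentials have entries in the maximal ideal. Suppose that $D\neq0$, and let $t$ be its top degree. Modulo $p$, the element $\nu=\sum_{s\in S}s$ annihilates the maximal ideal. So $\nu$ times a basis vector of $D_t$ is a nonzero cycle modulo $p$, and it is not a boundary. It follows that $\widetilde H_{t-1}(A;\F_p)\neq0$, and so $t\leq d_p(G)$.

Since $|W:S|$ is invertible in $\Z_{(p)}$, the group $H^i(\Hom_W(C,N))$ is a retract of $H^i(\Hom_S(D,N))$. It therefore vanishes for $i>d_p(G)$.

For the last statement, choose $P$ attaining the maximum in the definition of $d_p(G)$, and take $N=\F_pW$. This module is coinduced, so
$$H^i(\Hom_W(C,N))\cong H^i(\Hom(C,\F_p))\cong\widetilde H^{i-1}(A;\F_p).$$
This is nonzero for $i=d_p(G)$. $\Box$
\bigskip

We will estimate $d_p(G)$ with two facts of Quillen \cite[\S2]{Qui}. The complex $\Sp(W)$ is contractible if $O_p(W)\neq1$. It is always homotopy equivalent to the complex of nontrivial elementary abelian $p$-subgroups, which has dimension $\rk_p(W)-1$. These give:

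\begin{lemma}\label{rankbound}
The number $d_p(G)$ is at most the largest rank of an elementary abelian subquotient of a Sylow $p$-subgroup. If $G$ has a normal Sylow $p$-subgroup, then $d_p(G)=0$.
\end{lemma}

For the second statement, note that each $N_GP/P$ then has a normal Sylow $p$-subgroup, so its complex is empty or contractible.

\section{Splitting the chains of fixed point sets}

In this section, $\mathcal D$ is the derived category of coefficient systems of $\F_p$-vector spaces. For a $G$-CW complex $Y$, let $\underline C_*(Y)$ be the complex of coefficient systems
$$G/P\mapsto C_*(Y^P;\F_p).$$
It has an augmentation to the constant system $\underline{\F_p}$.

\subsection{The splitting}

We use the generalized Sullivan conjecture. Let $(-)^\wedge$ be the Bousfield--Kan $\F_p$-completion \cite{BK}.

\begin{theorem}\label{sullivan}
\cite{Car}, \cite{DMN}, \cite{Lan} Let $P$ be a finite $p$-group and $Y$ a finite $P$-simplicial set. The natural map $(Y^P)^\wedge\to(Y^\wedge)^{hP}$ is a weak equivalence.
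\end{theorem}

\begin{theorem}\label{splitting}
Assume that $\PP\subset\FF$ and that $n=\cat_\FF(G)$ satisfies $2\leq n<\infty$. Let $Y=T^{*(n+1)}$. Then the augmentation $\underline C_*(Y)\to\underline{\F_p}$ has a section in $\mathcal D$.
\end{theorem}

\paragraph{Proof:} Ordering vertices by their join coordinate makes $Y$ a finite $G$-simplicial set. The group $G$ acts on $Y^\wedge$ by functoriality. We have maps
$$Y^P\longrightarrow(Y^P)^\wedge\longrightarrow\Map(EG,Y^\wedge)^P,$$
which are natural in $G/P\in\OO_p$ because $Z^P=\Map_G(G/P,Z)$ for any $G$-space $Z$.

Each $Y^P$ is simply connected, since $n\geq2$ and $P\in\FF$. So the first map is an isomorphism on $\F_p$-homology \cite{BK}. The second is a weak equivalence by Theorem \ref{sullivan}. Let $C'$ be the complex of coefficient systems given by the $\F_p$-chains of the third space. We have obtained a quasi-isomorphism $\underline C_*(Y)\to C'$ which respects the augmentations.

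By Lemma \ref{joins}, $Y$ has a homotopy fixed point. It gives a $G$-fixed vertex of $\Map(EG,Y^\wedge)$. This vertex lies in every $P$-fixed set and is preserved by all morphisms of $\OO_p$. Hence it defines a map $\underline{\F_p}\to C'$ which is a section of the augmentation. $\Box$

\subsection{Two lower bounds}

\begin{proposition}\label{lower}
If $\PP\subset\FF$ and $G\notin\FF$, then
$$d_p(G)\leq\cat_\FF(G)+\max_{K\in\FF}d_p(K).$$
\end{proposition}

\paragraph{Proof:} We may assume that $n=\cat_\FF(G)$ is finite. By Lemma \ref{tree}, we have $n\geq2$. Put $m=\max_{K\in\FF}d_p(K)$.

For $K\subset G$, let $E_K$ be the universal space for the $p$-subgroups of $K$. The map $G\times_KE_K\to G/K$ is a homotopy equivalence on $P$-fixed sets for all $P\in\FF_p$. The cells of its source have $p$-groups as isotropy groups, so they give representable coefficient systems. Therefore $\underline C_*(G\times_KE_K)$ is a projective resolution of $\underline C_0(G/K)$, and
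$$\Ext^i(\underline C_0(G/K),M)\cong H^i_K(E_K;M|_K).$$
For $K\in\FF$, this vanishes when $i>m$, by Theorem \ref{dimension} applied to $K$.

Let $Y=T^{*(n+1)}$. The cellular complex $\underline C_*(Y)$ lies in degrees $0,\dots,n$, and its terms are sums of systems $\underline C_0(G/K)$ with $K\in\FF$. Induction on the skeleta gives
$$\Hom_{\mathcal D}(\underline C_*(Y),M[i])=0\qquad\text{for }i>n+m.$$
By Theorem \ref{splitting}, this group has $\Ext^i(\underline{\F_p},M)=H^i_G(E\FF_p;M)$ as a retract. The second half of Theorem \ref{dimension} now gives $d_p(G)\leq n+m$. $\Box$
\bigskip

The second bound needs no information about the members of $\FF$. Its hypothesis is the one used in Helly type fixed point theorems for acyclic or nonpositively curved complexes; see \cite{Seg} and \cite{Far}.

\begin{proposition}\label{helly}
Assume that $\PP\subset\FF$. Let $P_0,\dots,P_r$ be subgroups of $G$ such that any $r$ of them generate a $p$-group, while all of them together generate a subgroup not in $\FF$. Then $\cat_\FF(G)\geq r$.
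\end{proposition}

\paragraph{Proof:} Again we may assume that $n=\cat_\FF(G)$ is finite. We have $n\geq2$ because $G\notin\FF$. For a proper subset $I\subset\{0,\dots,r\}$, let $P_I$ be the $p$-group generated by the $P_i$ with $i\in I$. In particular $P_\emptyset=1$.

For a coefficient system $M$, define a chain complex $\Phi(M)$ by
$$\Phi(M)_j=\bigoplus_{|I|=j}M(G/P_I),\qquad0\leq j\leq r.$$
The differential is the alternating sum of the maps induced by the projections $G/P_{I\setminus\{i\}}\to G/P_I$. The functor $\Phi$ is exact, so taking total complexes extends it to $\mathcal D$.

The complex $\Phi(\underline{\F_p})$ is the reduced chain complex of the boundary of an $r$-simplex, shifted up by one degree. So it has nonzero homology in degree $r$.

Now let $Z$ be a $G$-set with isotropy in $\FF$. For $z\in Z$, let $J(z)$ be the set of $i$ such that $P_i$ fixes $z$. By hypothesis, this is a proper subset of $\{0,\dots,r\}$. The complex $\Phi(\underline C_0(Z))$ is the direct sum, over $z\in Z$, of the shifted reduced chain complexes of the full simplices on the sets $J(z)$. Such a summand is acyclic unless $J(z)$ is empty, in which case it is $\F_p$ in degree $0$.

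It follows that $\Phi(\underline C_*(T^{*(n+1)}))$ has no homology above degree $n$. By Theorem \ref{splitting}, it has $\Phi(\underline{\F_p})$ as a retract in the derived category of $\F_p$. Thus $r\leq n$. $\Box$

\section{Localization method}

\subsection{Construction of homotopy fixed points}

\begin{theorem}\label{existence}
Let $n=\max\{2,d(G)\}$. Let $Y$ be a $G$-CW complex such that $Y^P$ is $(n-1)$-connected for every $P\in\PP$. Then $Y$ has a homotopy fixed point.
\end{theorem}

\paragraph{Proof:} All the spaces $Y^P$, including $Y$ itself, are simply connected. We use functorial localizations of simply connected spaces, so that $G$ acts on every localization of $Y$. Let $p_1,\dots,p_k$ be the prime factors of $|G|$.
\medskip

\textbf{Step 1:} For $p\in\{p_1,\dots,p_k\}$, the space $(Y_{(p)})^{hG}$ is nonempty.

Apply Elmendorf's construction \cite{Elm} to the diagram $G/P\mapsto(Y^P)_{(p)}$ on $\OO_p$. This gives a $G$-space $Z$ with natural weak equivalences $Z^P\to(Y^P)_{(p)}$ for $P\in\FF_p$. For $P=1$, we get a $G$-map $Z\to Y_{(p)}$.

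The spaces $Z^P$ are $(n-1)$-connected, so there is a $G$-map from the $n$-skeleton of $E\FF_p$ to $Z$. By equivariant obstruction theory \cite{Bre}, the successive obstructions to a map on all of $E\FF_p$ lie in
$$H^{i+1}_G(E\FF_p;\underline\pi_iZ),\qquad i\geq n.$$
The coefficients are systems of $\Z_{(p)}$-modules, and $i+1>d_p(G)$. So these groups vanish by Theorem \ref{dimension}. The required point is the composition
$$EG\to E\FF_p\to Z\to Y_{(p)}.$$

\textbf{Step 2:} The space $Y[1/|G|]^{hG}$ is nonempty, and $(Y_\Q)^{hG}$ is connected.

Let $X$ be either of these two localizations. The obstructions to a $G$-map $EG\to X$ lie in $H^{i+1}(G;\pi_iX)$. The obstructions to a $G$-homotopy between two such maps lie in $H^i(G;\pi_iX)$. In both cases $i\geq2$. These groups vanish because $|G|$ is invertible on $\pi_iX$.
\medskip

\textbf{Step 3:} We glue the points just constructed.

The space $Y$ is the homotopy fiber product of
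$$Y_{(p_1)},\ \dots,\ Y_{(p_k)},\ Y[1/|G|]$$
over $Y_\Q$; see \cite{HMR}. Indeed, for every abelian group $A$ there is an exact sequence
$$0\to A\to A_{(p_1)}\oplus\dots\oplus A_{(p_k)}\oplus A[1/|G|]\to(A\otimes\Q)^k\to0,$$
and we apply this to the homotopy groups of $Y$.

Homotopy fixed points preserve homotopy limits and $G$-maps that are weak equivalences of underlying spaces. Hence $Y^{hG}$ is a homotopy fiber product of $k+1$ nonempty spaces over the connected space $(Y_\Q)^{hG}$. Such a space is nonempty. $\Box$

\paragraph{Proof of Theorem \ref{main}:} Let $n=\max\{2,d(G)\}$. Since $\PP\subset\FF$, Theorem \ref{existence} applies to $T^{*(n+1)}$ and gives $\cat_\FF(G)\leq n$. The lower bounds are Lemma \ref{tree} and Proposition \ref{lower}.

If every $K\in\FF$ is nilpotent, then $d_p(K)=0$ for all $p$ by Lemma \ref{rankbound}. Taking the maximum over $p$ makes the lower and upper bounds equal. $\Box$

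\begin{remark}
If $|G|$ is not a prime power, then $n$ cannot be lowered in Theorem \ref{existence}. Take $T=\bigsqcup_{P\in\PP}G/P$. The join $T^{*n}$ has $(n-2)$-connected $P$-fixed sets for all $P\in\PP$, and it has no homotopy fixed point by Theorem \ref{main}.
\end{remark}

\subsection{A Sylow inequality for the genus}

Let $\widetilde B\to B$ be a principal $G$-bundle over a CW complex. For each prime $p$ dividing $|G|$, let $B_p$ be the quotient of $\widetilde B$ by a Sylow $p$-subgroup.

\begin{theorem}\label{sylowgenus}
Assume that $|G|$ is not a prime power and $G\neq1$. Let $E\to B$ be a fibration, and let $E_p$ be its pullback to $B_p$. Then
$$g(E)\leq\big(1+\max\{2,d(G)\}\big)\cdot\max_pg(E_p).$$
For every such $G$, the constant is the best possible.
\end{theorem}

\paragraph{Proof:} Put $n=\max\{2,d(G)\}$. The covering $\bigsqcup_pB_p\to B$ is pulled back from a covering of $BG$ whose family is $\PP$. By Theorem \ref{main} and Lemma \ref{joins}, $B$ is covered by $n+1$ open sets $U$, each of which lifts to $\bigsqcup_pB_p$. The restriction $E|_U$ is a pullback of $\bigsqcup_pE_p$, so its genus is at most $\max_pg(E_p)$. Adding over the sets $U$ gives the inequality.

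For sharpness, take $B=BG$ and $E=\bigsqcup_pB_p$. Each $E_p$ has a section, while $g(E)=n+1$. $\Box$

\section{Computation for solvable groups}

For solvable groups, no homology calculation is needed.

\begin{theorem}\label{solvable}
Let $G$ be solvable. Let $\FF$ be a family of nilpotent subgroups with $\PP\subset\FF$ and $G\notin\FF$. Then $\cat_\FF(G)$ is the maximum of $2$ and the numbers $\rk_p(N_GP/P)$, where $p$ runs over the primes and $P$ over the $p$-subgroups with $O_p(N_GP/P)=1$.
\end{theorem}

\paragraph{Proof:} Let $W=N_GP/P$ and $r=\rk_p(W)$. If $O_p(W)\neq1$, then $\Sp(W)$ is contractible. If $O_p(W)=1$, Quillen's theorem for solvable groups \cite[\S12]{Qui} gives $\widetilde H_{r-1}(\Sp(W);\Z)\neq0$.

Since $\Sp(W)$ is equivalent to a complex of dimension $r-1$, this group is free and there is no homology in higher degrees. So $r-1$ is also the top degree of its reduced $\F_p$-homology. Now apply Theorem \ref{main}. $\Box$

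\begin{corollary}\label{sigma3}
Let $G=(\Sigma_3)^m$ with $m\geq2$. The covering
$$B(C_2)^m\sqcup B(C_3)^m\to BG$$
has components of degrees $3^m$ and $2^m$, and its genus is $m+1$.
\end{corollary}

\paragraph{Proof:} The family of this covering is $\PP$. The Sylow $3$-subgroup is normal, so $d_3(G)=0$. We have $O_2(G)=1$ and $\rk_2(G)=m$, and no subquotient has larger $2$-rank. So $\cat_\PP(G)=m$ by Theorem \ref{solvable}. $\Box$

\section{Computation for linear groups}

\begin{proposition}\label{dlinear}
For $n\geq3$, we have $d(G)\leq n-1$ for both $G=GL_n(\F_2)$ and $G=GL_n(\F_2)\times C_2$.
\end{proposition}

\paragraph{Proof:} First let $p=2$ and $G=GL_n(\F_2)$. Only the subgroups $P$ with $O_2(N_GP/P)=1$ contribute to $d_2(G)$. By the Borel--Tits theorem \cite{BT}, such a $P$ is the unipotent radical of a parabolic subgroup, and
$$N_GP/P\cong\prod_iGL_{n_i}(\F_2),\qquad\sum_in_i=n.$$
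By \cite[\S3]{Qui}, the $2$-subgroup complex of this group is equivalent to its Tits building. The building has dimension $\sum_i(n_i-1)-1\leq n-2$. So $d_2(G)\leq n-1$.

For $GL_n(\F_2)\times C_2$, a subgroup $P$ which contributes must contain the central factor $C_2$. So the same quotients occur, and the same bound holds.

Now let $p$ be odd and divide $|G|$. Let $e\geq2$ be the order of $2$ modulo $p$, and put $m=\lfloor n/e\rfloor$. For either group, a Sylow $p$-subgroup embeds in $C\wr\Sigma_m$ with $C$ cyclic \cite{Wei}. It is thus an extension of a $p$-subgroup of $\Sigma_m$ by a subgroup of $C^m$. An elementary abelian subquotient has rank at most
$$m+v_p(m!)\leq2m-1\leq n-1.$$
Now apply Lemma \ref{rankbound}. $\Box$

\paragraph{Proof of Theorem \ref{linear}:} Let $G=SL_n(\F_q)$, and let $p$ be the characteristic. For $i\in\Z/n$, let $P_i$ be the group of elementary matrices $e_{i,i+1}(a)$ with $a\in\F_q$.

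Any $n-1$ of these groups are upper unitriangular after a cyclic reordering of the basis, so they generate a $p$-group. For distinct $i,j,k$, we have $[e_{ij}(a),e_{jk}(1)]=e_{ik}(a)$. Hence all $n$ groups together generate every elementary matrix, and so generate $G$.

By Proposition \ref{helly}, we get $\cat_\FF(G)\geq n-1$ whenever $\PP\subset\FF$ and $G\notin\FF$. Taking $\FF$ to be the family of proper subgroups gives (i). For $q=2$, Theorem \ref{main} and Proposition \ref{dlinear} give the opposite inequality, which proves (ii). $\Box$

\begin{corollary}\label{twocomponents}
Let $n\geq3$, let $G=GL_n(\F_2)\times C_2$, and let $T=(\F_2^n\setminus0)\sqcup C_2$, where each factor of $G$ acts on the corresponding part. The covering $EG\times_GT\to BG$ has genus $n$.
\end{corollary}

\paragraph{Proof:} The two orbit sizes are coprime, so the family $\FF$ of $T$ contains $\PP$. It does not contain $G$. Apply Proposition \ref{helly} to the groups $P_i\times C_2$, with $P_i$ as above. This gives $\cat_\FF(G)\geq n-1$. Theorem \ref{main} and Proposition \ref{dlinear} give $\cat_\FF(G)\leq n-1$. $\Box$

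\section{Coverings of finite complexes}

Our lower bounds use the whole infinite dimensional space $BG$. A compactness argument shows that a finite skeleton is enough.

\begin{lemma}\label{compactness}
Choose $EG$ with finite skeleta. Let $Y$ be a simply connected finite $G$-CW complex. If every skeleton of $EG$ has a $G$-map to $Y$, then $Y$ has a homotopy fixed point.
\end{lemma}

\paragraph{Proof:} Let $\{Y_t\}$ be a functorial Postnikov tower of $Y$, consisting of fibrations. Let $A_t$ be the set of components of $(Y_t)^{hG}$. The groups $\pi_iY$ are finitely generated, so $H^i(G;\pi_iY)$ is finite for $i\geq2$. By induction on $t$, each $A_t$ is finite.

A $G$-map from the $(t+1)$-skeleton of $EG$ to $Y_t$ extends over $EG$, so each $A_t$ is nonempty. Hence $\lim_tA_t$ is nonempty. The components of $Y^{hG}\simeq\operatorname{holim}_t(Y_t)^{hG}$ surject onto this limit. $\Box$

\begin{theorem}\label{aspherical}
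For every $n\geq4$, there is a finite aspherical complex with a covering of genus exactly $n$ which has two components, of degrees $2$ and $2^n-1$.
\end{theorem}

\paragraph{Proof:} Take $G$ and $T$ as in Corollary \ref{twocomponents}. The join $Y=T^{*(n-1)}$ is simply connected and has no homotopy fixed point. By Lemma \ref{compactness}, the bundle with fiber $Y$ has no section over some skeleton of $BG$ of dimension at least $2$. Replace this skeleton by a homotopy equivalent finite simplicial complex $K$.

We use Maunder's form of the Kan--Thurston theorem \cite{Mau}. It gives a finite aspherical complex $B$ and a map $B\to K$ which is surjective on $\pi_1$ and is an isomorphism on cohomology with any local coefficients from $K$. Pull the covering back to $B$. It has two components of the stated degrees, and its genus is at most $n$.

Suppose that the genus is smaller. Then the bundle with fiber $Y$ has a section over $B$. The obstructions to extending this section over the mapping cylinder of $B\to K$ lie in relative cohomology groups with local coefficients, all of which vanish. We would get a section over $K$, which is a contradiction. $\Box$

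\begin{appendices}

\section{Singular sets}

The singular set $Z^s$ of a $W$-CW complex $Z$ is the subcomplex of points with nontrivial isotropy. The following standard lemma was used twice in the proof of Theorem \ref{dimension}.

\begin{lemma}\label{singular}
Let $W$ be a finite group. Let $Z$ be a $W$-CW complex whose isotropy groups are $p$-groups, such that $Z^Q$ is contractible for every nontrivial $p$-subgroup $Q$. Then there are $W$-maps
$$Z^s\longleftarrow D\longrightarrow\Sp(W)$$
which are homotopy equivalences of the underlying spaces.
\end{lemma}

\paragraph{Proof:} For a simplex $\sigma=(Q_0<\dots<Q_j)$ of $\Sp(W)$, write $Z^\sigma=Z^{Q_j}$. Define the $W$-invariant subcomplex
$$D:=\bigcup_\sigma Z^\sigma\times\sigma\subset Z^s\times\Sp(W),$$
and take the two projections.

The part of $D$ over an open simplex $\sigma$ is its product with $Z^\sigma$, which is contractible. The part over an open cell $e$ of $Z^s$ is $e\times\Sp(W_e)$, where $W_e$ is the isotropy group of $e$. The complex $\Sp(W_e)$ is a cone, since $W_e$ is a nontrivial $p$-group.

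So for either projection, the preimage of each skeleton is obtained from the preimage of the previous one by attaching products of cells with contractible complexes. Induction on the skeleta, using the gluing lemma, shows that both projections are homotopy equivalences. $\Box$

\end{appendices}

\end{document}
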